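# Two-loop renormalization in the Landau-to-Coulomb interpolating gauge in Yang-Mills theory

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Coulomb gauge of QCD can be defined as the limit $\theta\to0$ of a flow gauge which is the Landau gauge at $\theta=1$. The renormalization constants of this flow gauge are known to one-loop order. We obtain the two-loop renormalization of $A_i$, $A_0$, the ghosts and $\theta$, in closed form, for every $\theta$, any simple gauge group and any number of quarks. The two-loop counter-terms have a finite Coulomb limit but, unlike the one-loop ones, approach it as $\theta\ln\theta$.

Pacs numbers: 11.15.Bt; 11.10.Gh

Keywords: QCD, Coulomb gauge, renormalization

## 1 Introduction

Feynman integrals in the Coulomb gauge have energy divergences, which dimensional regularization does not control. They can be regulated by an interpolating gauge, or flow gauge [1, 2]. The flow gauge joining the Landau and Coulomb gauges (the LC-flow gauge) was shown to be renormalizable by Baulieu and Zwanziger [2]. Fischer and Zwanziger [3] showed that its ghost-gluon vertices are not renormalized, extending Taylor's argument for the Landau gauge [4]. Gauges of this kind have also been used on the lattice [5] and proposed for organizing infrared singularities [6].

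Andraši and Taylor found the one-loop renormalization constants as functions of the flow parameter $\theta$, first for the flow from the Feynman gauge [7] and then for the LC-flow gauge [8]. We know of no two-loop determination for general $\theta$. Yet two loops is the first order at which the subtle energy divergences appear. The difficulty is that the propagators have poles on two different light cones.

In this paper we carry out the two-loop calculation. We determine all the constants of [8] which belong to the second order formalism. They have the same values in the Hamiltonian formalism. We do not calculate the further constants which that formalism needs for the auxiliary electric field. The only two-loop values taken from the literature are the beta function [9] and the ghost anomalous dimension in the Landau gauge [10].

Section 2 gives the Feynman rules, and section 3 reduces the renormalization to the ghost self-energy. The results are stated in section 4 and derived in sections 5 and 6. Section 7 contains checks, and section 8 is a summary.

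## 2 The flow gauge

We work in Euclidean space with one time dimension and $n=3-2\epsilon$ space dimensions. The gauge condition and the ghost Lagrangian are
$$\partial_iA_i+\theta^2\partial_0A_0=0,\qquad L_G=\partial_ic^*.D_ic+\theta^2\partial_0c^*.D_0c. \tag{1}$$
We use the abbreviations
$$a=\frac{g^2C_G}{16\pi^2},\quad r=\frac{T_Fn_f}{C_G},\quad \kappa=\theta^2,\quad \lambda=1-\theta^2,\quad s=\frac1{1+\theta}. \tag{2}$$

Put $x_0=\theta t$, $A_i\to\theta^{1/2}A_i$ and $A_0\to\theta^{-1/2}A_0$ (a similar change of variables is used in [3]). Then (1) takes the Landau form, the coupling becomes $g\theta^{1/2}$, and the classical Lagrangian becomes $\frac12F_{0i}^2+\frac14\kappa F_{ij}^2$.

For a momentum $p=(\omega,\mathbf P)$ in these variables, with $P=|\mathbf P|$, define
$$x=\omega^2+\kappa P^2,\qquad y=\omega^2+P^2,\qquad \ell=(P^2,-\omega\mathbf P).$$
The ghost propagator is $1/y$. The gluon propagator is
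$$D_{\mu\nu}=\frac{T_{\mu\nu}}{x}+\frac{\ell_\mu\ell_\nu}{P^2y^2}, \tag{3}$$
where $T$ is the spatial transverse projector. We call its two parts T and L.

Let $p_1+p_2+p_3=0$, and let $t_i$ be spatial vectors with $t_i.\mathbf P_i=0$. The three-gluon vertex, without its coupling and colour factor, has the contractions
$$\begin{aligned}
V(t_1,t_2,t_3)&=2\kappa[(t_1.t_2)(t_3.\mathbf P_1)+\text{cyclic}],\\
V(t_1,t_2,\ell_3)&=(t_1.t_2)U_3,\qquad U_3=y_3(\omega_1-\omega_2)+\omega_3(x_1-x_2),\\
V(t_1,\ell_2,\ell_3)&=(t_1.\mathbf P_2)W_1,\qquad W_1=2y_2y_3+(y_2+y_3-x_1)\omega_2\omega_3,
\end{aligned} \tag{4}$$
and their cyclic permutations. Since $\ell$ carries no magnetic field, $V(\ell_1,\ell_2,\ell_3)$ is independent of $\theta$.

## 3 Renormalization

We number the constants as in [8], omitting the primes. To all orders [2, 3, 8], the bare quantities are
$$\begin{gathered}
g_B=Z_0^{1/2}g,\qquad A_{iB}=Z_5^{1/2}A_i,\qquad A_{0B}=Z_6^{1/2}A_0,\\
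c_B=Z_0^{-1/2}c,\qquad c_B^*=Z_5^{-1/2}c^*,\qquad \theta_B^2=(Z_5/Z_6)^{1/2}\theta^2.
\end{gathered} \tag{5}$$
We use minimal subtraction. The constant $Z_0$ is gauge-independent and is fixed by [9]
$$\frac{da}{d\ln\mu^2}=-\epsilon a-\beta_0a^2-\beta_1a^3,\qquad \beta_0=\tfrac{11}3-\tfrac43r,\quad \beta_1=\tfrac{34}3-\Big(\tfrac{20}3+\tfrac{4C_F}{C_G}\Big)r.$$
For $j=5,6$ write
$$\gamma_j\equiv\frac12\frac{d\ln(Z_0Z_j)}{d\ln\mu^2}=\sigma_ja+\Gamma_ja^2+\dots \tag{6}$$
Equivalently,
$$\frac12\ln(Z_0Z_j)=-\frac{\sigma_ja}{\epsilon}+a^2\Big[\frac{\mathcal D\sigma_j}{2\epsilon^2}-\frac{\Gamma_j}{2\epsilon}\Big],\qquad \mathcal D=\beta_0+\frac{\sigma_5-\sigma_6}2\,\theta\frac{d}{d\theta}. \tag{7}$$

Because $p_\mu D_{\mu\nu}=0$, both external momenta factor out of the ghost self-energy. The bare inverse ghost propagator is therefore $k_\mu k_\nu(\delta_{\mu\nu}-\Sigma_{\mu\nu})$, with $\Sigma_{\mu\nu}$ only logarithmically divergent. To find its counter-terms we may set $k=0$ and insert an infrared cut-off [11]. We take this to be $P_1>m$, where $p_1$ is the momentum of the gluon attached to the incoming ghost.

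Put $\Sigma_5=\Sigma_{ii}/n$ and $\Sigma_6=\Sigma_{00}$. By (5), $(Z_0Z_j)^{-1/2}(1-\Sigma_j)$ is finite.

We normalize each spatial loop integral as $\int P^{2-2\epsilon}dP/2\pi^2$ times an angular average. The $\overline{\rm MS}$ measure has an extra factor $1+(2-2\ln2)\epsilon+\dots$, which does not affect minimal counter-terms. Then
$$\Sigma_j=a_Bm^{-2\epsilon}\,\frac{\sigma_j+\epsilon\hat\sigma_j+\dots}{\epsilon}+a_B^2m^{-4\epsilon}\,\frac{\rho_j}{2\epsilon}, \tag{8}$$
with coefficients evaluated at $\theta_B$.

The one-loop integrand $D_{\mu\nu}/y$ gives $3\theta/4$ for $j=6$, and $[2(n-1)s+\theta/4]/n$ for $j=5$. Thus
$$\sigma_5=\tfrac43s+\tfrac1{12}\theta,\qquad \sigma_6=\tfrac34\theta,\qquad \hat\sigma_5=\tfrac1{18}\theta-\tfrac49s,\qquad \hat\sigma_6=0. \tag{9}$$
The first two values reproduce equation (39) of [8].

Now express $\ln(1-\Sigma_j)$ in terms of $a$ and $\theta$, and compare its poles with (7). At order $a^2$ this gives
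$$\rho_j=\frac1\epsilon(\mathcal D-\sigma_j)\sigma_j+\Gamma_j+2(\mathcal D-\sigma_j)\hat\sigma_j+O(\epsilon). \tag{10}$$
So $\Gamma_j$ follows from the finite part of $\rho_j$.

## 4 Renormalization at two-loop order

Define
$$\chi=\frac{1-\theta}{1+\theta},\qquad l_+=\ln\frac{1+\theta}{2},\qquad l_-=\ln\frac{1+\theta}{2\theta}.$$
For every $\theta>0$ we find
$$\begin{aligned}
\Gamma_6={}&\theta^2\,\mathrm{Li}_2(\chi^2)+\theta\Big[\Big(4+\frac3\lambda\Big)l_++\Big(\frac2\lambda-\frac32\Big)l_-\Big]\\
&-\frac{29}{24}\theta^2+\frac{13}{12}\theta+\frac{14}3-\frac{55}{12}s-\frac{s^2}{12}
+r\theta\Big[2l_-+\frac13-2s-\frac23s^2\Big],
\end{aligned} \tag{11}$$
$$\begin{aligned}
3\Gamma_5={}&\frac{17+4\theta^2-5\theta^4}{\lambda}\,\mathrm{Li}_2(\chi^2)+\theta\Big(\frac{88}{3\lambda^2}-\frac{64}{3\lambda^3}\Big)(l_++l_-)\\
&+\theta\Big[\Big(20+\frac5\lambda\Big)l_++\Big(\frac{109}6+\frac{118}{3\lambda}\Big)l_-\Big]\\
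&-\frac{63}8\theta^2+\frac{221}{12}\theta-\frac{113}9+\frac s4-\frac{45}4s^2+\frac{40}9s^3+\frac{8s}{3\lambda}\\
&+\frac{r\theta}3\Big[\Big(2-\frac{32}\lambda\Big)l_-+1-2s+2s^2\Big].
\end{aligned} \tag{12}$$
With (7) and (9), these determine every constant in (5) to two-loop order.

We add three comments. First, the singularities at $\lambda=0$ are only apparent. At $\theta=1$,
$$\Gamma_5=\Gamma_6=\frac{95}{48}-\frac56r,\qquad \frac{d\Gamma_5}{d\theta}=-\frac{11}{48}+\frac r6,\qquad \frac{d\Gamma_6}{d\theta}=\frac{109}{48}-\frac76r. \tag{13}$$

Second, in the Coulomb limit,
$$\begin{aligned}
\Gamma_5&=\frac{17\pi^2}{18}-\frac{148}{27}+\frac56(1+4r)\,\theta\ln\theta+O(\theta),\\
\Gamma_6&=-\frac12(1+4r)\,\theta\ln\theta+O(\theta).
\end{aligned} \tag{14}$$
So the two-loop counter-terms have a limit, in which $Z_0Z_6=1$, as required by the Ward identity of [2]. They are not differentiable at $\theta=0$, although the one-loop counter-terms are analytic there.

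Third, the running of the flow parameter is $d\ln\theta/d\ln\mu^2=(\gamma_6-\gamma_5)/2$. Near its two fixed points,
$$\frac{d\ln\theta}{d\ln\mu^2}\simeq\begin{cases}-\frac23a-\big(\frac{17\pi^2}{36}-\frac{74}{27}\big)a^2,&\theta\to0,\\[1mm](\theta-1)\big[\frac12a+\big(\frac54-\frac23r\big)a^2\big],&\theta\to1.\end{cases} \tag{15}$$
In pure Yang-Mills theory, both two-loop terms strengthen the ultraviolet flow from the Landau gauge towards the Coulomb gauge.

## 5 The two-loop graphs

We omit quarks until the end of section 6. An integrand $f$ contributes $\theta^2\langle f\rangle$ to $\rho$, where
$$\langle f\rangle=32\int\frac{d\omega_1d\omega_2}{(2\pi)^2}\int P_2^{2-2\epsilon}dP_2\;f\,\Big|_{P_1=1}, \tag{16}$$
with an average over the direction of $\mathbf P_2$ understood.

There are four contributions: (a) the gluon self-energy insertion, (b) the ghost self-energy insertion, (c) the crossed graph, and (d) the graph with one three-gluon vertex. The gluon tadpole vanishes. With $e_\mu$ the coordinate unit vectors, the integrands are
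$$\begin{aligned}
&\text{(a)}\quad\frac{(D_1\Pi D_1)_{\mu\nu}}{y_1},&&\text{(b)}\quad\frac{D_{1\mu\nu}\,(p_1D_2p_1)}{y_1^2y_3},\\
&\text{(c)}\quad\frac{(D_1p_2)_\mu(D_2p_1)_\nu}{2y_1y_2y_3},&&\text{(d)}\quad\frac{V(D_1e_\mu,D_2e_\nu,D_3p_1)}{2y_1y_2},
\end{aligned} \tag{17}$$
where, for $e.p_1=0$,
$$e\Pi e=\tfrac12V(e,\cdot,\cdot)D_2D_3V(e,\cdot,\cdot)-\frac{(e.p_2)^2}{y_2y_3}.$$
The factors $\frac12$ in (c) and (d) come from colour. These two graphs have no subdivergences, since they grow at most as $|p_i|^{-3}$ when any one momentum is small.

We calculate the $00$ component and the trace. A term of (17) which is independent of $\theta$ contributes a constant times $\theta^2$ to $\rho$. We discard all such terms and recover the two constants at the end from the Landau gauge. In particular, no graph made only of L lines and ghosts is needed. We also discard scaleless integrals, and terms polynomial in a loop energy, which have no residue.

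Write
$$\begin{gathered}
P_{ij}=\mathbf P_i.\mathbf P_j,\qquad J^2=P_1^2P_2^2-P_{12}^2,\qquad \mathcal P=P_1^2P_2^2P_3^2,\\
\tau_{ij}=\mathrm{tr}\,T_iT_j=n-1-\frac{J^2}{P_i^2P_j^2},\qquad h_i=\ell_i.p_1.
\end{gathered}$$

**Graph (a), line 1 of type T.** This contributes to the trace only. Two inner T lines give
$$a_1=\frac{2\kappa^2J^2[(n-1)(P_1^2P_2^2+P_2^2P_3^2+P_3^2P_1^2)-J^2]}{\mathcal P\,x_1^2y_1x_2x_3}.$$
By (4), the TL, LL and ghost loops give
$$\frac1{x_1^2y_1}\Big[\frac{\tau_{12}U_3^2}{P_3^2x_2y_3^2}+\frac{J^2W_1^2}{2\mathcal Py_2^2y_3^2}-\frac{J^2}{P_1^2y_2y_3}\Big].$$
Expand the squares, using $\omega_i^2=y_i-P_i^2$ and the symmetry $2\leftrightarrow3$. Among the terms we keep, those with $1/x_1^2$ but no $1/x_2$ cancel. There remain
$$\begin{aligned}
a_2&=\frac{\tau_{12}(\omega_1-\omega_2)^2}{P_3^2x_1^2y_1x_2},&a_3&=\frac{2\tau_{12}(\omega_1-\omega_2)\omega_3}{P_3^2x_1y_1x_2y_3},\\
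a_4&=\frac{\tau_{12}\,\omega_3^2}{P_3^2y_1x_2y_3^2},&a_5&=\frac{2J^2\omega_3(P_2^2\omega_3-\omega_2y_3)}{\mathcal Px_1y_1y_2y_3^2}.
\end{aligned}$$

**Graph (a), line 1 of type L.** Let $\Omega=1/(P_1^2y_1^2)$ for the trace and $\Omega=1/y_1^3$ for the $00$ component. The TT and TL loops give
$$\frac\Omega{y_1^2}\Big[\frac{\tau_{23}U_1^2}{2x_2x_3}+\frac{J^2W_2^2}{P_2^2P_3^2x_2y_3^2}\Big].$$
This reduces in the same way to
$$a_6=\frac{\Omega\,\tau_{23}(\omega_2-\omega_3)^2}{2x_2x_3},\qquad
a_7=\frac{\Omega J^2}{P_2^2x_2}\Big[\frac4{P_3^2}+\frac{\omega_1(\omega_1+4\omega_3)}{P_3^2y_3}-\frac{\omega_1^2}{y_3^2}-\frac{2\omega_1^2}{y_1y_3}\Big].$$

**Graph (b).** An outer L line and an inner T line give $b_1$. For an outer T line, split $D_2$ into the Landau propagator and $T_2(1/x_2-1/y_2)$, giving $b_2$ and $b_3$:
$$b_1=\frac{\Omega P_1^2J^2}{P_2^2x_2y_1y_3},\qquad b_2=\frac{(n-1)[y_1y_2-(p_1.p_2)^2]}{x_1y_1^2y_2^2y_3},\qquad b_3=\frac{(n-1)J^2}{P_2^2x_1y_1^2y_3}\Big(\frac1{x_2}-\frac1{y_2}\Big).$$

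**Graph (c).** One and two T lines give, for the trace,
$$c_1=-\frac{J^2\omega_2h_2}{P_1^2P_2^2x_1y_1y_2^3y_3},\qquad c_2=-\frac{J^2P_{12}}{2P_1^2P_2^2x_1x_2y_1y_2y_3}.$$

**Graph (d).** Here we may put $n=3$. Three T lines give
$$d_1=\frac{\kappa J^2[4P_1^2P_2^2+(P_1^2+P_2^2)^2-P_3^4]}{4\mathcal Px_1x_2x_3y_1y_2}.$$
The assignments TTL, TLT, TLL and LLT, with their mirror images, give respectively
$$\frac{\tau_{12}h_3U_3}{2P_3^2x_1x_2y_1y_2y_3^2},\quad-\frac{J^2P_{13}\omega_2U_2}{\mathcal Px_1x_3y_1y_2^3},\quad-\frac{J^2\omega_2h_3W_1}{\mathcal Px_1y_1y_2^3y_3^2},\quad\frac{J^2(\ell_1.\ell_2)W_3}{2\mathcal Px_3y_1^3y_2^3}.$$
The terms with two $x$ denominators are
$$d_2=\frac{\tau_{12}(\omega_1-\omega_2)h_3}{2P_3^2x_1x_2y_1y_2y_3},\qquad d_3=\frac{J^2P_{13}\,\omega_2(\omega_1-\omega_3)}{\mathcal Px_1x_3y_1y_2^2}.$$
In the terms with one $x$ denominator, we relabel the lines so that it is $x_1$:
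$$\begin{aligned}
d_4&=-\frac1{x_1y_1}\Big\{\frac{2\omega_3h_3}{P_3^2y_2y_3^2}+\frac{J^2}{\mathcal P}\Big[h_3\Big(\frac{2\omega_2}{y_2^2y_3}+\frac{\omega_2^2\omega_3}{y_2^3y_3}-\frac{P_2^2\omega_3}{y_2^2y_3^2}\Big)+\frac{P_{13}\omega_2^2}{y_2^3}\Big]\Big\},\\
d_5&=\frac{J^2}{\mathcal Px_1}\Big[\frac{P_{13}\omega_2^2}{y_2^3y_3}+\frac{P_{23}\,\omega_2\omega_3(y_2+\omega_2\omega_3)}{y_2^3y_3^2}\Big],\qquad
d_6=\frac{J^2(y_2+\omega_2\omega_3)}{P_1^2x_1y_2^3y_3^2}.
\end{aligned}$$
The terms $d_4$ and $d_5$ have opposite logarithmic divergences at $P_2=0$, and we take them together.

All the terms above contribute to the trace. Only $a_6$, $a_7$, $b_1$ and $d_6$ contribute to the $00$ component.

## 6 The integrals

### 6.1 Method

Using $1/(xy)=(1/x-1/y)/(\lambda P^2)$, each integrand becomes a sum of products $\phi_1\phi_2\phi_3$. Each factor has poles only at $\omega_i=\pm i\nu_iP_i$, with speed $\nu_i=\theta$ or $1$. For $t>0$ define $\tilde\phi$ by
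$$\int\frac{d\omega}{2\pi}e^{i\omega t}\phi=\frac{e^{-\nu Pt}}{2P}\,\tilde\phi.$$
For example,
$$\frac1x\to\frac1\theta,\qquad\frac1y\to1,\qquad\frac\omega x,\ \frac\omega y\to iP,\qquad\frac1{y^2}\to\frac{1+Pt}{2P^2},\qquad\frac\omega{y^2}\to\frac{it}2,$$
and higher poles follow by differentiation. For $n=3$, homogeneity turns (16) into
$$\langle\phi_1\phi_2\phi_3\rangle=4\int dP_1dP_2dP_3\;\tilde\phi_1\tilde\phi_2\tilde\phi_3\big|_{t=1}\;e^{-\sum\nu_iP_i}, \tag{18}$$
taken over the region allowed by the triangle inequalities.

Since there are only two speeds, two of the lines have the same speed $\nu$. Call their momenta $(u\pm v)/2$ in units of the third momentum, and let the third speed be $\nu z$. If $\tilde\phi_1\tilde\phi_2\tilde\phi_3=\sum_q t^qQ_q$, then (18) equals
$$4\sum_q\frac{q!}{\nu^{q+1}}\int_1^\infty\frac{du}{(u+z)^{q+1}}\int_{-1}^1\frac{dv}2\,Q_q,\qquad z=\theta,\ 1/\theta\text{ or }1. \tag{19}$$

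The $v$ averages are elementary. Put $w=u^2-1$ and $L=\ln\frac{u+1}{u-1}$, so that $J^2=w(1-v^2)/4$. Let $I_{pq}$ be the average of $J^2\big(\frac{u+v}2\big)^{-p}\big(\frac{u-v}2\big)^{-q}$. Then
$$\begin{gathered}
I_{00}=\frac w6,\quad I_{10}=\frac{uw}2-\frac{w^2L}4,\quad I_{20}=w(uL-2),\quad I_{30}=2u-wL,\quad I_{40}=\frac8{3w},\\
I_{pq}=I_{qp}=(I_{p-1,q}+I_{p,q-1})/u.
\end{gathered}$$

After integration by parts, the $u$ integrals reduce to elementary ones and to $E_q(z)=\int_1^\infty e_q\,du/(u+z)$, where
$$\begin{gathered}
e_1=uL-2,\qquad e_3=u^2e_1-\tfrac23,\qquad e_5=u^2e_3-\tfrac25,\\
e_{-1}=\frac Lu,\qquad e_{-3}=\frac{e_{-1}-2}{u^2},\qquad e_{-5}=\frac{e_{-3}-\frac23}{u^2},\qquad e_{-7}=\frac{e_{-5}-\frac25}{u^2}.
\end{gathered}$$
Define $\zeta=\pi^2/6$, $l=\ln\frac{1+z}2$, $M=l/(1-z^2)$ and
$$\Phi=\int_1^\infty\frac{L\,du}{u+z}=\zeta-\mathrm{Li}_2\Big(\frac{z-1}{z+1}\Big).$$
Then
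$$\begin{aligned}
E_1&=2+2l-z\Phi,&zE_{-1}&=\tfrac32\zeta-\Phi,\\
E_3&=z^2E_1+\tfrac23l-z+\tfrac89,&z^2E_{-3}&=E_{-1}+2l-z,\\
E_5&=z^2E_3+\tfrac25l-\tfrac23z+\tfrac{46}{75},\qquad&z^2E_{-5}&=E_{-3}+\tfrac23(l+1-z),\\
&&z^2E_{-7}&=E_{-5}+\tfrac25l+\tfrac8{15}-\tfrac{23}{45}z.
\end{aligned} \tag{20}$$

It remains to restore $\epsilon$ in the terms with subdivergences. A logarithmic divergence occurs where one $P_i$ is much smaller than the other two momenta. Cut off the ratio at $\eta$. In dimensional regularization, $\ln(1/\eta)$ is then replaced by $1/2\epsilon$ for $i=1$ and by $-1/2\epsilon$ otherwise, and its coefficient is evaluated in $n$ dimensions. The only angular average needed is that of $\sin^2$, namely $(n-1)/n$.

In the quadratically divergent terms $a_1$ and $a_6$ we keep the exact measure at $P_1=1$. This inserts into (19) the factor $(w/4)^{-\epsilon}$ and the normalized weight $(1-v^2)^{-\epsilon}$.

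In $a_2$, and in parts of $a_6$ and $a_7$, one line has no pole and the energy integrals factorize. With $[f]=8\int P_2^{2-2\epsilon}dP_2\,f$, averaged over angles at $P_1=1$, we need
$$\Big[\frac{J^2}{P_2^3P_3^2}\Big]=\frac8{3\epsilon}+\frac89,\qquad\Big[\frac{\tau_{12}}{P_2P_3^2}\Big]=\frac{16}{3\epsilon}+\frac{64}9,\qquad\Big[\frac{\tau_{12}P_2}{P_3^2}\Big]=\frac{16}{5\epsilon}+\frac{512}{75}.$$
In $d_4$ the terms of this kind cancel.

Finally, the inner loop of $b_2$ is the Landau-gauge ghost self-energy, $\frac34y_1[1/\epsilon-\frac23-\ln(y_1/4)]$. Its outer integral follows from
$$\int\frac{d\omega}{2\pi}\frac{\ln(\omega^2+\alpha^2)}{\omega^2+\nu^2}=\frac{\ln(\alpha+\nu)}\nu. \tag{21}$$

### 6.2 An example

Partial fractions on lines 1 and 2 of $c_2$ give
$$\langle c_2\rangle=-\frac2{\lambda^2}\Big[\frac{K(\theta,\theta,1)}{\theta^2}-\frac{2K(\theta,1,1)}\theta+K(1,1,1)\Big],$$
$$K(\nu_1,\nu_2,\nu_3)=\int dP_1dP_2dP_3\,\frac{J^2P_{12}}{P_1^4P_2^4}\,e^{-\sum\nu_iP_i}.$$
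In $K(\theta,\theta,1)$ we pair lines 1 and 2. The $v$ average is $-e_{-3}+6e_{-5}-5e_{-7}$, with $\nu=\theta$ and $z=1/\theta$. In $K(\theta,1,1)$ we pair lines 2 and 3. The average is $e_3-e_1$, with $\nu=1$ and $z=\theta$. Both pairings give $K(1,1,1)=-\frac19$. This yields the entry for $c_2$ below.

### 6.3 The values

We list $\theta^2\langle f\rangle$ for each term of the trace, dropping $O(\epsilon)$. A superscript $\pm$ means evaluation at $z=\theta^{\pm1}$. Four auxiliary functions are used:
$$\begin{aligned}
H&=\big(\tfrac13z^2+\tfrac95\big)\big(\tfrac1{2\epsilon}-l\big)-\tfrac29z^2+\tfrac13z-\tfrac{36}{25}+\tfrac34E_5+2E_3-\tfrac52E_1-\tfrac14E_{-3},\\
R&=\big(\tfrac4{3\epsilon}+\tfrac{10}9\big)/(1+z)-\tfrac{16}3zM,\\
G_a&=E_3-E_{-1}-\tfrac53l+\tfrac1{18}+\tfrac5{6\epsilon},\\
G_d&=-E_3-\tfrac12(3+z^2)E_1+\tfrac12E_{-3}-\tfrac12z\Phi+\tfrac56l+\tfrac{15}8.
\end{aligned}$$

For graph (a):
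$$\begin{aligned}
a_1:\quad&\tfrac4\lambda[H(1)-H'(1)]+\tfrac{8\kappa}{\lambda^2}[\theta H^--H(1)]\\
a_2:\quad&s^2\big[\tfrac8{3\epsilon}+\tfrac{32}9-(1+2\theta)\big(\tfrac8{5\epsilon}+\tfrac{256}{75}\big)\big]\\
a_3:\quad&\tfrac8\lambda\big[R+\tfrac23-3\Phi+zE_{-5}\big]^-+\tfrac{4\theta}\lambda\big[E_1+6E_{-1}+E_{-3}\big]^+\\
&-\tfrac{8\kappa}\lambda\big[R-\tfrac{10}3+\tfrac12\Phi-3zE_{-3}-\tfrac12zE_{-5}\big]^+\\
a_4:\quad&4\theta\big[E_{-3}+6M+\big(3-\tfrac1\epsilon\big)s\big]^+\\
a_5:\quad&\tfrac{4\theta}\lambda[G_a^+-\theta G_a(1)]\\
a_6:\quad&\theta\big[-6E_3+2E_{-1}+\tfrac23l+\tfrac23\theta s-1-\tfrac5{3\epsilon}\big]^-\\
a_7:\quad&4\theta\big[-E_1-3E_{-3}-\tfrac53M-\big(\tfrac{31}{18}+\tfrac1{6\epsilon}\big)s+\tfrac49+\tfrac4{3\epsilon}\big]^+
\end{aligned}$$

For graphs (b) and (c):
$$\begin{aligned}
b_1:\quad&\theta\big[2M^++\big(\tfrac43+\tfrac1\epsilon\big)s\big]\\
b_2:\quad&\theta\big[\big(\tfrac3\epsilon-5\big)s-6M^+\big]\\
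b_3:\quad&\tfrac43\big(\tfrac1\epsilon+\tfrac13\big)(1-\theta)(2+\theta)^2s^3-\tfrac{4\theta}\lambda\big[\tfrac83M-2E_1+2s+\theta\big(\tfrac{11}3-2\zeta\big)\big]^+\\
&+\tfrac8{\lambda^2}\Big\{\tfrac1\theta\big[\tfrac83M+2E_{-3}-2E_{-5}\big]^--\theta\big[E_3-E_1-\tfrac23l+\tfrac83M-\tfrac59\big]^+-\tfrac23\kappa\Big\}\\
c_1:\quad&\tfrac\theta{2\lambda}\big[12E_1-20E_3+1+\theta\big(\tfrac{115}9-8\zeta\big)\big]^+\\
c_2:\quad&\tfrac2{\lambda^2}\Big\{\tfrac1\theta[E_{-3}-6E_{-5}+5E_{-7}]^-+2\theta[E_3-E_1]^++\tfrac19\kappa\Big\}
\end{aligned}$$

For graph (d):
$$\begin{aligned}
d_1:\quad&\tfrac4{\lambda^2}\Big\{\tfrac{41}9-\tfrac94\zeta+\theta[E_3-4E_1+2E_{-3}+E_{-5}]^-\\
&\qquad+\theta^3\big[\tfrac32E_1-2E_{-3}-2E_{-5}+\tfrac52E_{-7}\big]^+\Big\}\\
d_2:\quad&\tfrac{1+\kappa}{\lambda^2}\big(9\zeta-\tfrac43\big)+\tfrac1{\lambda\theta}\big[\tfrac{32}3M-6E_{-1}-2E_{-5}\big]^-\\
&+\tfrac\theta{\lambda^2}\big[3(1+\kappa)E_1-E_3+(7\kappa-5)E_{-1}-(1+5\kappa)E_{-3}\\
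&\qquad-\kappa E_{-5}-\tfrac{16}3l-\tfrac{52}9-\theta\big(\tfrac{26}3+\tfrac{21}2\zeta\big)\big]^+\\
d_3:\quad&\tfrac4{\lambda\theta}\big[\tfrac13\theta s-E_1-E_{-5}\big]^-\\
&+\tfrac\theta\lambda\big[E_{-3}-3E_1-(6-3\kappa)E_{-5}-10\kappa E_{-7}+\theta\big(\Phi-\tfrac{28}9+\tfrac43s\big)\big]^+\\
d_4+d_5:\quad&\tfrac{4\theta}\lambda[G_d^+-\theta G_d(1)]+\theta\big[4E_1+6E_{-5}+\tfrac23M+\tfrac13s+\tfrac14s^2\big]^+\\
d_6:\quad&\theta\big(2s-\tfrac14s^2\big)
\end{aligned}$$

For the $00$ component the values are
$$\begin{aligned}
a_6:\quad&\theta\big[2E_{-1}^-+\big(\tfrac2\lambda-\tfrac32\big)l_--\tfrac{17}4+\tfrac72s-\tfrac16s^2-\tfrac5{4\epsilon}\big]\\
a_7+b_1+d_6:\quad&\theta\big[2E_1^++3M^++\tfrac43+\tfrac76s+\tfrac14s^2+\tfrac1\epsilon\big(4+\tfrac12s\big)\big].
\end{aligned}$$

### 6.4 The sums

The coefficients of $1/\epsilon$ in the $00$ component and in the trace are, respectively,
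$$\theta\big(\tfrac{11}4+\tfrac12s\big),\qquad\tfrac{11}3\theta+\tfrac43+12s-\tfrac{20}3s^2+\tfrac83s^3. \tag{22}$$

When (20) is inserted, $\Phi^+$ and $\Phi^-$ appear with equal coefficients. These are $-2\kappa$ in the $00$ component and $(12\kappa^2-10\kappa-34)/\lambda$ in the trace. Since $\Phi^++\Phi^-=2\zeta-\frac12\mathrm{Li}_2(\chi^2)$, the finite parts are
$$F_{00}=\kappa[\mathrm{Li}_2(\chi^2)-\zeta]+\theta\Big[\Big(4+\frac3\lambda\Big)l_++\Big(\frac2\lambda-\frac32\Big)l_-+\frac{13}{12}+\frac{14}3s+\frac{s^2}{12}\Big], \tag{23}$$
$$\begin{aligned}
F_{\rm tr}={}&\frac{17+5\kappa-6\kappa^2}\lambda\,\mathrm{Li}_2(\chi^2)-6\zeta\kappa\\
&+\frac\theta3\Big[\Big(\frac{88}{\lambda^2}-\frac{64}{\lambda^3}\Big)(l_++l_-)+\Big(72+\frac{24}\lambda\Big)l_++\Big(50+\frac{124}\lambda\Big)l_-\Big]\\
&+\frac{181}9\theta-\frac{28}3-\frac{62}3s-\frac{22}9s^2+\frac89s^3+\frac{8s}{3\lambda}.
\end{aligned} \tag{24}$$

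The trace is $\rho_6+n\rho_5$. So (10) gives
$$\Gamma_6=F_{00}+C_1\theta^2,\qquad\Gamma_6+3\Gamma_5=F_{\rm tr}+X+C_2\theta^2. \tag{25}$$
Here the constants $C_1$ and $C_2$ come from the discarded terms, and
$$X=2(\mathcal D-\sigma_5)(\sigma_5-3\hat\sigma_5)=\tfrac5{72}\theta^2-\tfrac{11}{18}\theta+\tfrac{13}9+\tfrac{49}3s-\tfrac{80}9s^2+\tfrac{32}9s^3.$$

At $\theta=1$ we have $F_{00}=\frac{51}{16}-\zeta$, $F_{\rm tr}=\frac{88}9-6\zeta$ and $X=\frac{175}{24}$. In the Landau gauge $\gamma_5=\gamma_6$ is minus the ghost anomalous dimension, and without quarks it equals $\frac34a+\frac{95}{48}a^2$ [10]. Therefore
$$C_1=\zeta-\tfrac{29}{24},\qquad C_2=6\zeta-\tfrac{659}{72}.$$
This gives (11) and (12) for $r=0$.

Quarks enter only through graph (a). Their loop is gauge-independent, and at $P_1=1$ it multiplies $D_1$ by
$$-\tfrac43ra\Big[\frac1\epsilon-\frac13-\ln\frac{x_1}{4\kappa}\Big].$$
By (10), the addition to $\Gamma_j$ is $\frac43r(\hat\sigma_j+\frac13\sigma_j+\Lambda_j)$, where $\Lambda_j$ is the integral defining $\sigma_j$ with $\ln(x_1/4\kappa)$ inserted. From (21) and its derivatives,
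$$\Lambda_6=\tfrac12\theta(3l_--3s-s^2),\qquad\Lambda_5=\tfrac16\theta\big[\big(1-\tfrac{16}\lambda\big)l_--s+s^2\big].$$
These give the terms proportional to $r$, and complete the derivation of (11) and (12).

## 7 Checks

None of the following was used to fix $C_1$ or $C_2$.

**The poles.** Up to multiples of $\theta^2$, the residues (22) equal those required by (10), with $\beta_0=11/3$, for all $\theta$.

**Lorentz covariance.** To first order in $\delta=\theta^2-1$, write $\theta_B^2-1=(1+Y)\delta$. From (5), (7) and (13),
$$Y=\frac a{2\epsilon}+a^2\Big[\frac{1-2\beta_0}{8\epsilon^2}+\frac1\epsilon\Big(\frac58-\frac r3\Big)\Big]. \tag{26}$$
Only the traceless part of the change in the gauge-fixing tensor has any effect. So the changes in $-\frac12\ln Z_0Z_6$ and $-\frac12\ln Z_0Z_5$ are the pole parts of $(1-1/d)Y\delta$ and $-Y\delta/d$, where $d=4-2\epsilon$. Adding these with weights 1 and 3 gives
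$$\frac d{d\theta}(\Gamma_6+3\Gamma_5)\Big|_{\theta=1}=\frac{\beta_0}2-\frac14=\frac{19}{12}-\frac23r.$$
This condition involves every term of the trace, and (13) satisfies it.

**Operator mixing.** The $\theta$ derivative of the action at $\theta=1$ is the gauge-fixing and ghost part of the traceless energy-momentum tensor. The whole tensor is finite. So, without quarks, $-Y$ should be the constant with which the spin-two gluon operator mixes into its gauge-variant partner [12]. In the Landau gauge, equation (C.8) of [13] gives this constant as
$$-\frac a{2\epsilon}+a^2\Big[\frac{19}{24\epsilon^2}-\frac5{8\epsilon}\Big],$$
in agreement with (26).

**Large $\theta$.** As $\theta\to\infty$, the unscaled energy $\omega_1/\theta$ of the outer gluon tends to zero. One therefore expects the one-loop correction to the static potential to appear. Equations (23) and (24) give
$$F_{\rm tr}\simeq\tfrac43F_{00}\simeq\theta\Big[\frac{31}9-\frac{11}3(2-2\ln2)\Big].$$
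This is the known coefficient $31/9$ [14], converted to the measure of section 3.

## 8 Summary and comments

We have found the two-loop renormalization constants of the LC-flow gauge in the second order formalism, for all $\theta$. They are given by (7), (11) and (12). They contain a single dilogarithm, have a finite but non-analytic Coulomb limit, and determine the two-loop running of $\theta$.

Two features made a closed form possible. After the time is rescaled, graphs without transverse gluons depend on $\theta$ only through the coupling. In the other graphs, two of the three lines always share a light cone after partial fractioning, which leaves a single integration. The second feature should also help with the two-loop mixing constants of the Hamiltonian formalism, which remain to be calculated.
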